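\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\hat R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\poi}{\mathrm{poi}}

\title{Universal Compression of Envelope Classes:\\
A Short Proof of the Single-Letter Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acharya, Jafarpour, Orlitsky and Suresh expressed the worst-case redundancy
of a Poisson-sampled envelope class as a sum of one-dimensional redundancies,
up to an additive logarithmic term. We read both of their bounds off a single
identity, using no auxiliary result other than Shtarkov's formula. Their lower
bound needs a hypothesis missing from its statement; we supply it and show
that it is necessary. We then pass to fixed-length sequences by comparing two
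Poisson probabilities, without subadditivity or tail bounds. For power-law
envelopes, one integral comparison replaces their estimates, which were a
factor of four apart, by the exact leading constant.
\end{abstract}

\section{Introduction}
A universal code must describe data whose distribution is known only to lie
in a class $\cP$. Identifying codes with distributions $Q$, we measure the
price of this uncertainty by the \emph{worst-case redundancy}
\[
\R(\cP)=\inf_Q\ \sup_{P\in\cP}\ \sup_x\ \ln\frac{P(x)}{Q(x)}.
\]
All logarithms are natural unless marked otherwise, so one bit is $\ln2$.

We consider two ways of sampling. The class $\cP^n$ consists of the laws of
$n$ independent draws from some $P\in\cP$. In $\cP^{\poi(t)}$, for real
$t\ge0$, the number of draws is Poisson with mean $t$. Writing
$\poi(\lambda,j)=e^{-\lambda}\lambda^j/j!$, with $0^0=1$, its members are
\[
P^{\poi(t)}(x_1\cdots x_N)=\poi(t,N)\,P(x_1)\cdots P(x_N).
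\]

\section{Envelope Classes: Known Results}
An \emph{envelope} is a nonnegative sequence $f=(f_1,f_2,\ldots)$. Its class
$\cE_f$ consists of the distributions $P=(p_1,p_2,\ldots)$ with $p_i\le f_i$
for all $i$. Boucheron, Garivier and Gassiat~\cite{BGG} introduced these
classes and showed that the redundancy is finite exactly when $f$ is
summable. Since $\cE_f$ is empty if $\sum f_i<1$, we assume
$1\le\sum f_i<\infty$ throughout. For $f_i=ci^{-\alpha}$, they placed
$\R(\cE_f^n)$ between the orders $n^{1/\alpha}$ and
$n^{1/\alpha}(\ln n)^{1-1/\alpha}$. For $f_i=ce^{-\alpha i}$,
Bontemps~\cite{B} found the leading term $(\ln n)^2/(4\alpha)$.

Let $r(\Lambda)$ be the redundancy of the class of Poisson distributions with
mean in $[0,\Lambda]$, and let $l_f$ be the least $l$ with
$\sum_{i\ge l}f_i<1$. The main theorem of Acharya, Jafarpour, Orlitsky and
Suresh~\cite[Section 7]{AJOS} states that
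\begin{equation}\label{eq:source}
\sum_{i\ge l_f}r(nf_i)\le\R\bigl(\cE_f^{\poi(n)}\bigr)\le\sum_{i\ge1}r(nf_i).
\end{equation}
They transferred these bounds to fixed length, and concluded that for power
laws $\R(\cE_f^n)/(cn)^{1/\alpha}$ lies asymptotically between
\begin{equation}\label{eq:constants}
\frac\alpha2+\frac1{2(\alpha-1)}-\frac12\ln\frac\pi2
\qquad\text{and}\qquad
\frac\alpha2+\frac1{\alpha-1}+\ln3 .
\end{equation}
Later work~\cite{BBG,FJOPS} adapted their method to expected redundancy. We
know of no other proof of~\eqref{eq:source}.

\section{New Results and Techniques}
The lower bound in~\eqref{eq:source} is false as printed. For
$f=(\frac12,\frac12,0,\ldots)$ the class has one member and redundancy $0$,
while the left side is $r(n/2)>0$. The proof in~\cite{AJOS} tacitly assumes
that the symbols below $l_f$ can carry all the mass that the others leave,
that is, $\sum_{i<l_f}f_i\ge1$. This is automatic when $\sum f_i\ge2$.

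Theorem~\ref{thm:main} gives the upper bound in~\eqref{eq:source} for every
envelope, and the lower bound, unchanged, under this assumption.
Section~\ref{sec:note} shows that the assumption is necessary for the lower
bound to hold at all real sampling rates. For every other envelope with
$\sum f_i>1$, the theorem gives the lower bound with a larger starting index,
so the gap is still logarithmic.

The simplifications are as follows.
\begin{enumerate}
\item \emph{The main theorem.} The proof in~\cite{AJOS} passes through
classes of type distributions. It uses two type-redundancy lemmas, two quoted
lemmas on Poisson sampling, a decomposition by length, and rules for subsets,
projections and countable products of classes. We write out the Shtarkov sum
once and bound it term by term. None of those lemmas is needed, and the proof
can be read directly after Section~\ref{sec:prelim}.
\item \emph{Fixed length.} The transfer of the lower bound in~\cite{AJOS}
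uses subadditivity, an exponential moment, a tail bound and a smallness
assumption. We use one likelihood ratio (Lemma~\ref{lem:transfer}).
\item \emph{Evaluation.} A telescoping sum gives $r$ exactly
(Lemma~\ref{lem:one}). The separate upper and lower estimates for power laws
become one comparison of a sum with an integral (Theorem~\ref{thm:power}). We
have not found the resulting constant in the literature.
\end{enumerate}

The single-letter formula, the use of Poisson sampling to obtain it, and the
split of the alphabet into a head and a tail are due to~\cite{AJOS}. The
product form of the Poisson likelihood, on which both proofs rest, is
classical~\cite{MU}. Yang and Barron~\cite{YB} also used it for coding,
together with exponential tilting. The first half of Lemma~\ref{lem:transfer}
follows~\cite{AJOS}. Its second half applies the standard Chernoff change of
measure to a monotone sequence, in the spirit of Johansson's
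de-Poissonization lemma~\cite{J}.

\section{Preliminaries: The Shtarkov Sum}\label{sec:prelim}
Shtarkov's formula~\cite{S} is
\[
\R(\cP)=\ln S(\cP),\qquad S(\cP)=\sum_x\sup_{P\in\cP}P(x).
\]
Indeed, if $\sup_PP(x)\le KQ(x)$ for all $x$, then summing gives
$S(\cP)\le K$. When $S(\cP)$ is finite, $Q(x)=\sup_PP(x)/S(\cP)$ attains this
value. In particular,
\[
r(\Lambda)=\ln s(\Lambda),\qquad
s(\Lambda)=\sum_{j\ge0}\ \max_{0\le\lambda\le\Lambda}\poi(\lambda,j).
\]

\section{The Poisson Model and Fixed Length}
For a class $\cP$, put $S_N=S(\cP^N)$ and $G(t)=S(\cP^{\poi(t)})$. Sorting
strings by length gives
\begin{equation}\label{eq:mix}
G(t)=\sum_{N\ge0}\poi(t,N)\,S_N .
\end{equation}
Also $1=S_0\le S_1\le\cdots$, since
$\sum_y\sup_PP^N(x)P(y)\ge\sup_PP^N(x)$ for each string $x$ of length $N$.

\begin{Lemma}\label{lem:transfer}
For every class, every integer $n\ge1$ and every real $d\in[0,n]$,
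\[
S_n\le2G(n)\qquad\text{and}\qquad G(n-d)\le S_n+e^{-d^2/(2n)}G(n).
\]
\end{Lemma}
\begin{proof}
For $0\le j<n$,
\[
\frac{\poi(n,n+j)}{\poi(n,n-1-j)}=\prod_{k=1}^j\frac{n^2}{n^2-k^2}\ge1 .
\]
This yields the classical bound $\sum_{N\ge n}\poi(n,N)\ge\frac12$, and the
first claim follows from~\eqref{eq:mix}.

In $G(n-d)$, the terms with $N\le n$ total at most $S_n$. For $N>n$, the
inequality $1-x\le e^{-x-x^2/2}$ on $[0,1]$ gives
\[
\frac{\poi(n-d,N)}{\poi(n,N)}=e^d\Bigl(1-\frac dn\Bigr)^N
\le e^d\Bigl(1-\frac dn\Bigr)^n\le e^{-d^2/(2n)}.
\]
These terms therefore total at most $e^{-d^2/(2n)}G(n)$.
\end{proof}

\section{The Redundancy of Poisson Distributions with Bounded Mean}
\begin{Lemma}\label{lem:one}
Let $h(u)=\poi(u,\lfloor u\rfloor)$. Then
\[
s(\Lambda)=1+\int_0^\Lambda h(u)\,du .
\]
The function $r$ is increasing and concave, with
$0\le r(\Lambda)\le\ln(1+\Lambda)$. Moreover, $s(\Lambda)=2-e^{-\Lambda}$ for
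$\Lambda\le1$, and for all $\Lambda\ge0$,
\begin{equation}\label{eq:sqrt}
\sqrt{(2\Lambda+3)/\pi}\le s(\Lambda)\le2+\sqrt{2\Lambda/\pi}.
\end{equation}
\end{Lemma}
\begin{proof}
The term $j=0$ of $s(\Lambda)$ is $1$. For $j\ge1$, the function
$u\mapsto\poi(u,j)$ vanishes at $0$. Its derivative $\poi(u,j-1)-\poi(u,j)$
is positive for $0<u<j$ and negative for $u>j$. Hence
\[
s(\Lambda)=1+\int_0^\Lambda\sum_{j>u}\bigl[\poi(u,j-1)-\poi(u,j)\bigr]\,du,
\]
and the sum telescopes to $h(u)$. The function $h$ equals $e^{-u}$ on $[0,1]$
and decreases between consecutive integers. It is continuous because
$\poi(k,k-1)=\poi(k,k)$. So $s$ is increasing, concave and at most
$1+\Lambda$, which proves everything except~\eqref{eq:sqrt}.

For integers $k\ge1$, Stirling's formula gives
$h(k)=e^{-\theta}/\sqrt{2\pi k}$ with $0<\theta<1/(12k)$, and then
$ke^{2\theta}\le k+\frac12$. As $h$ decreases,
$h(u)\ge(2\pi(u+\frac32))^{-1/2}$ for $u\ge0$ and
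$h(u)\le(2\pi(u-1))^{-1/2}$ for $u>1$. Integrating and using $3<\pi$
gives~\eqref{eq:sqrt}.
\end{proof}

\section{The Redundancy of Envelope Classes}
Call an index $l$ \emph{admissible} if
\[
\sum_{i\ge l}f_i\le1\le\sum_{i<l}f_i .
\]
Thus $l_f$ is admissible exactly when $\sum_{i<l_f}f_i\ge1$. If $\sum f_i>1$,
every large $l$ is admissible. In the remaining case, $\sum f_i=1$, the class
has one member and redundancy $0$. Define
\[
U(t)=\sum_{i\ge1}r(tf_i),\qquad L(t)=\sum_{i\ge l}r(tf_i).
\]
The following is the main theorem. Its proof uses neither of the lemmas above.

\begin{Theorem}\label{thm:main}
For every envelope $f$ and every $t\ge0$, $\R(\cE_f^{\poi(t)})\le U(t)$. For
every admissible $l$, also $\R(\cE_f^{\poi(t)})\ge L(t)$.
\end{Theorem}
\begin{proof}
Let $m=(m_1,m_2,\ldots)$ range over the sequences of nonnegative integers
with finite sum $N$. There are $N!/\prod m_i!$ strings in which each symbol
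$i$ occurs $m_i$ times, and each has probability
$e^{-t}\prod(tp_i)^{m_i}/N!$. Since $e^{-t}=\prod e^{-tp_i}$,
\begin{equation}\label{eq:key}
S\bigl(\cE_f^{\poi(t)}\bigr)=\sum_m\ \sup_{P\in\cE_f}\ \prod_i\poi(tp_i,m_i).
\end{equation}
Put $a_i(j)=\max_{0\le p\le f_i}\poi(tp,j)$, so that $a_i(0)=1$ and
$\sum_ja_i(j)=s(tf_i)$. Then~\eqref{eq:key} is at most
\[
\sum_m\prod_ia_i(m_i)=\prod_is(tf_i)=e^{U(t)}.
\]
Here we expand the first $k$ factors and let $k\to\infty$.

For the lower bound, fix $(m_i)_{i\ge l}$. For $i\ge l$, choose $p_i\le f_i$
attaining $a_i(m_i)$. By admissibility these $p_i$ total at most $1$, and the
remaining mass fits under $f$ on the symbols $i<l$. Use the resulting
$P\in\cE_f$ in~\eqref{eq:key} for all values of $m_1,\ldots,m_{l-1}$. Each of
the first $l-1$ factors sums to $1$, so~\eqref{eq:key} is at least
\[
\sum_{(m_i)_{i\ge l}}\ \prod_{i\ge l}a_i(m_i)
=\prod_{i\ge l}s(tf_i)=e^{L(t)}.\qedhere
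\]
\end{proof}

By Lemma~\ref{lem:one}, the gap $\Delta(n)=U(n)-L(n)$ is $O_f(\ln n)$.
Replacing each $f_i$ by $\min(f_i,1)$ preserves the class and keeps $l$
admissible. After this replacement,
$\Delta(n)\le(l-1)\ln(2+\sqrt{2n/\pi})$.

We next pass to fixed length.

\begin{Theorem}\label{thm:fixed}
Let $l$ be admissible, $n\ge1$, $U=U(n)$ and $\Delta=\Delta(n)$. Then
\[
U-\frac{5U^2}{2n}-2\Delta-2\ln2\ \le\ \R(\cE_f^n)\ \le\ U+\ln2 .
\]
\end{Theorem}
\begin{proof}
Lemma~\ref{lem:transfer} and Theorem~\ref{thm:main} give
$S_n\le2G(n)\le2e^U$. For the lower bound, set
\[
\delta=\Delta+\ln2,\qquad d=2U+\sqrt{2n\delta},\qquad A=U-dU/n-\delta .
\]
Since $U\sqrt{2\delta/n}\le U^2/(2n)+\delta$, it suffices to show that
$S_n\ge e^A$. If $d>n$, then $A<0$ and this is clear. Otherwise, concavity of
$r$ and $r(0)=0$ give
\[
L(n-d)\ge(1-d/n)L(n)\ge A+\ln2 .
\]
Also $U-d^2/(2n)\le A$, because $d(d-2U)\ge2n\delta$. By
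Lemma~\ref{lem:transfer} and Theorem~\ref{thm:main},
\[
S_n\ge e^{L(n-d)}-e^{U-d^2/(2n)}\ge2e^A-e^A=e^A.\qedhere
\]
\end{proof}

\section{Power-Law Envelopes}
From here on, implied constants may depend on $c$ and $\alpha$.

\begin{Theorem}\label{thm:power}
Let $f_i=ci^{-\alpha}$ with $\alpha>1$ and $\sum f_i>1$. Put
$C_\alpha=\int_0^\infty r(x^{-\alpha})\,dx$. Then
\[
C_\alpha(cn)^{1/\alpha}-O\bigl(n^{2/\alpha-1}+\ln n\bigr)
\le\R(\cE_f^n)\le C_\alpha(cn)^{1/\alpha}+\ln2 .
\]
In particular, $\R(\cE_f^n)\sim C_\alpha(cn)^{1/\alpha}$.
\end{Theorem}
\begin{proof}
The constant is finite because $r(\Lambda)\le\ln(1+\Lambda)$. The function
$y\mapsto r(cty^{-\alpha})$ decreases on $(0,\infty)$ and has integral
$C_\alpha(ct)^{1/\alpha}$. Its values at the positive integers sum to $U(t)$.
Hence
\begin{equation}\label{eq:riemann}
0\le C_\alpha(ct)^{1/\alpha}-U(t)
\le\int_0^1\ln(1+cty^{-\alpha})\,dy\le\ln(1+ct)+\alpha .
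\end{equation}
Now apply Theorem~\ref{thm:fixed}.
\end{proof}

\begin{Remark}
The constant $C_\alpha$ lies in the range~\eqref{eq:constants}, so the
power-law bounds of~\cite{AJOS} follow. For $\Lambda\ge1$,
\eqref{eq:sqrt} gives $\sqrt{2\Lambda/\pi}\le s(\Lambda)\le3\sqrt\Lambda$.
The integral over $(0,1)$ is thus between $\frac\alpha2-\frac12\ln\frac\pi2$
and $\frac\alpha2+\ln3$. For $\Lambda\le1$, we have
$r'(\Lambda)=1/(2e^\Lambda-1)\ge e^{-2\Lambda}\ge1-2\Lambda$, so
$\Lambda-\Lambda^2\le r(\Lambda)\le\Lambda$. The integral over $(1,\infty)$
is thus at most $\frac1{\alpha-1}$ and at least
$\frac1{\alpha-1}-\frac1{2\alpha-1}\ge\frac1{2(\alpha-1)}$.
\end{Remark}

\section{Exponential Envelopes}
The estimate of~\cite{AJOS} for exponential envelopes follows in the same way.

\begin{Theorem}
If $f_i=ce^{-\alpha i}$ with $\alpha>0$ and $\sum f_i>1$, then
$\R(\cE_f^n)=(\ln n)^2/(4\alpha)+O(\ln n)$.
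\end{Theorem}
\begin{proof}
Let $b=\ln(cn)/\alpha$, so that $nf_i=e^{\alpha(b-i)}$. By~\eqref{eq:sqrt},
$r(nf_i)=\alpha(b-i)/2+O(1)$ for $i\le b$. The other terms total at most
$\sum_{i>b}nf_i=O(1)$. Hence $U(n)=\alpha b^2/4+O(b)$, and
Theorem~\ref{thm:fixed} applies.
\end{proof}

\section{A note on sharpness}\label{sec:note}
Nothing above depends on this section. It explains where and why our
statements differ from those of~\cite{AJOS}.

\paragraph{The hypothesis on the head.}
Let $F=\sum f_i$. Bounding each $p_i$ by $f_i$ gives $S_N\le F^N$, so
by~\eqref{eq:mix},
\[
\R\bigl(\cE_f^{\poi(t)}\bigr)\le t(F-1).
\]
Since $r(\Lambda)\le\Lambda$ and $r'(0)=1$, dominated convergence gives
$L(t)/t\to\sum_{i\ge l}f_i$ as $t\to0$. If the lower bound $L(t)$ holds for
all $t>0$, then $\sum_{i\ge l}f_i\le F-1$, that is, $\sum_{i<l}f_i\ge1$.
Therefore~\eqref{eq:source} holds for all real $n>0$ if and only if $l_f$ is
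admissible.

It can also fail at an integer $n$ when $F>1$. For
$f=(\frac35,\frac35,0,\ldots)$ and $n=1$, its left side is
$\ln(2-e^{-3/5})>0.37$, while the redundancy is at most $0.2$.

\paragraph{The term $U^2/n$.}
At fixed length, $U(n)$ need not be accurate to $O(\ln n)$. In the setting of
Theorem~\ref{thm:power}, let $B=C_\alpha(cn)^{1/\alpha}$ and $d=B/(2\alpha)$.
Take $n$ large enough that $d\le n/2$. By~\eqref{eq:riemann}, and since
$1-x\ge e^{-x-x^2}$ on $[0,\frac12]$,
\[
U(n-d)\le B-\frac{Bd}{\alpha n},\qquad \poi(n-d,n)\ge h(n)\,e^{-d^2/n}.
\]
By~\eqref{eq:mix} and Theorem~\ref{thm:main},
$\poi(n-d,n)S_n\le e^{U(n-d)}$. Hence
\[
\R(\cE_f^n)\le U(n)-\frac{B^2}{4\alpha^2n}+O(\ln n).
\]
For $1<\alpha<2$, the error $U^2/n$ in Theorem~\ref{thm:fixed} therefore has
the correct order.

\paragraph{The transfer to fixed length.}
Section 5 of~\cite{AJOS} asserts that $G(n_1)\le S_n$ for
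$n_1=\lfloor n-3\sqrt{n\log_2S_n}\rfloor$, whenever $n\ge4$ and
$\log_2S_n<n/16$. Lemma~\ref{lem:transfer} replaces this assertion, which
fails in that exact form.

Take the two Bernoulli distributions with means $a/n$ and $2a/n$, where
$a=\ln2$. Then $S_N\le2$, so $n_1=n-O(\sqrt n)$. Write $u=N/n$. By Le Cam's
inequality~\cite{LC}, the binomial law with parameters $N,p$ is within $Np^2$
in total variation of the Poisson law with mean $Np$. Since
$\poi(au,k)=2^{u-k}\poi(2au,k)$, for $u\le2$ we get
\[
S_N=1+(2^{-u}-4^{-u})+au2^{-u}(1-2^{1-u})_++O(1/n).
\]
The function $2^{-u}-4^{-u}$ has derivative zero at $u=1$. Thus
\[
S_N-S_n=\tfrac12a^2(u-1)_++O\bigl((u-1)^2+1/n\bigr),
\]
and this holds trivially for $u>2$ as well. Average over a Poisson $N$ with
mean $n_1$. The first term has order $n^{-1/2}$ by the central limit theorem,
and the error is $O(1/n)$. So $G(n_1)>S_n$ for large $n$.

\end{document}
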